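\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\DeclareMathOperator{\bd}{bd}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\begin{document}
\title[A short proof of the redundant vertex theorem]{A short proof of
  the single exponential bound for redundant vertices on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Take $k$ pairs of terminals in a graph drawn on a surface of Euler
  genus $g$.  Robertson and Seymour showed that deleting a vertex
  shielded from the terminals by enough nested cycles does not affect
  whether the pairs can be joined by disjoint paths.  Mazoit showed
  that the number of cycles can be taken single exponential in $g$ and
  $k$.  We give a short self-contained proof of Mazoit's theorem, with
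  its explicit constants, in which the paths are rerouted inside one
  square grid.  The proof shows that $O(k(k+g)\,29^k\,22^g)$ cycles
  suffice.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
The disjoint paths algorithm of Robertson and Seymour~\cite{RS95}
repeatedly deletes a vertex that the paths do not need.  Its
correctness rests on the unique linkage theorem, and the proofs of that
theorem, including the shorter one of Kawarabayashi and
Wollan~\cite{KW10}, rest on a statement about surfaces
from~\cite{RS88}: a vertex enclosed by sufficiently many nested cycles,
which bound discs free of terminals, is redundant.

No bound on the number of cycles is given in~\cite{RS88}.  In the
plane, Adler et al.~\cite{A11,A17} showed that the right number is
exponential in the number $k$ of paths.  For general surfaces, Geelen,
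Huynh and Richter~\cite{GHR18}, continuing the work in~\cite{Hu09},
obtained a tower of exponentials.  Mazoit~\cite{Ma13} brought this down
to a single exponential in $k$ and the genus $g$, and Cavallaro et
al.~\cite{C26} recently reworked his argument in detail.  Mazoit's
proof has three laborious parts.  It uses a theorem of~\cite{GHR18} on
redrawing curves, whose proof is a long case analysis.  It realises the
redrawn curves in the graph through an inductive construction of
``pyramids''.  Finally, it separates narrow bundles of paths from wide
ones by a recursive estimate.

In this paper we shorten all three.  We first locate a square grid
which the paths cross in parallel, and we use this grid, rather than
the disc bounded by the outermost cycle, as the centre of the picture.
Any non-crossing matching can be routed in a grid, so no pyramids are
needed.  The recursive estimate becomes the choice of one index and
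one inequality.  The redrawing theorem gets a direct proof by homology
modulo~$2$, with no enumeration of types of curves.

Several ingredients are borrowed.  The initial cleaning and the discs
with strips come from~\cite{Hu09,GHR18,Ma13}, and the plan of keeping
the narrow strips while redrawing in the wide ones is Mazoit's.  The
first assertion of Lemma~\ref{lem:redraw} is due to Geelen, Huynh and
Richter.  Our proof of it adapts the surgery with which Matou\v{s}ek,
Sedgwick, Tancer and Wagner~\cite{MSTW16} find short orienting curves.
Rerouting inside a grid is the method of Adler et al.\ in the plane,
and the planar Lemma~\ref{lem:sphere} is not new: it is essentially
their rerouting step, and its parity and reflection argument goes back
to Schaefer and \v{S}tefankovi\v{c}~\cite{SS04}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Statement of the Theorem}
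Graphs are finite and may have loops and parallel edges.  Surfaces are
compact and connected, \emph{genus} means Euler genus, and all curves
are piecewise linear.  We write $\bd(X)$ for the boundary of $X$.

For $k\geq1$, a \emph{$k$-pattern} $\Pi$ in a graph $G$ consists of $k$
disjoint sets $\{s_i,t_i\}$ of vertices, called \emph{terminals}, where
$s_i=t_i$ is allowed.  A \emph{$\Pi$-linkage} is a union of $k$
disjoint paths, the $i$th of which joins $s_i$ to $t_i$.  A vertex $v$
is \emph{redundant} unless $G$ has a $\Pi$-linkage and $G-v$ has none.

Suppose that $G$ is embedded in a surface $\Sigma$.  A
\emph{$t$-dartboard} with \emph{centre} $v$ is the union of a vertex
$v$ and of disjoint cycles $C_1,\dots,C_t$ of $G-v$ which bound closed
discs with $v\in\Delta_1\subset\dots\subset\Delta_t$, such that no
terminal lies in the interior of $\Delta_t$.

We prove the theorem of~\cite{Ma13} in its original form.
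\begin{theorem}\label{thm:main}
  Put $l(g,k)=(20k/9)\cdot(3e^{10/(3e)})^{3(g-1)+2k}$.  Let $\Pi$ be a
  $k$-pattern in a graph embedded in a surface of genus $g$.  Then
  every dartboard with at least $l(g,k)$ cycles has a redundant centre.
\end{theorem}

Besides Euler's formula and elementary homology, we use only the
classification of surfaces, in the following form.  \emph{Let $X$ and
  $Y$ be surfaces with the same Euler characteristic.  A homeomorphism
  $\bd(X)\to\bd(Y)$ extends to a homeomorphism $X\to Y$ if both
  surfaces are non-orientable, or if both are oriented and it preserves
  the induced orientations of the boundaries.}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From the general case to windows}
This section reduces Theorem~\ref{thm:main} to a statement about one
grid.  Let $\cL$ be a $\Pi$-linkage with $2k$ distinct terminals in a
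graph $G$ embedded in a surface $\Sigma$ of genus $g$ without boundary.
We put
\[
  \sigma=4k+3g-3 .
\]

Let $R\subset\Sigma$ be a closed disc which contains no terminal and
whose boundary meets $\cL$ transversally, in a non-empty set of points
called \emph{ports}.  The ports cut the paths that meet $R$ into pieces
of three kinds: \emph{chords}, which lie in $R$; \emph{tails}, which
join a terminal to a \emph{tail port}; and \emph{outer arcs}, which
join two ports outside $R$.  We call $R$ \emph{clean} if any two ports
which are consecutive on $\bd(R)$ and lie on the same path of $\cL$ are
the ends of one chord.

A \emph{disc with strips} is a surface obtained from a disc by
attaching disjoint rectangles, the \emph{strips}.  Each strip is glued
to the boundary of the disc along two opposite edges, its \emph{feet}.
Its other two edges are its \emph{sides}.  The boundary components of
the surface are its \emph{holes}.

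\begin{lemma}\label{lem:strips}
  To a clean disc $R$ one can attach $s\leq\sigma$ strips, obtaining an
  abstract surface $\Omega$, in such a way that
  \begin{enumerate}[i.]
  \item each outer arc runs through a strip from one foot to the other,
    each strip carries an outer arc, and no tail port lies in a foot;
  \item $\Omega$ has at least $s+1-g$ holes;
  \item no chord has both ends in the same foot.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Begin with one thin strip along each outer arc in $\Sigma$.  If there
  are $s$ strips and $h$ holes, Euler's formula gives $1-s+h\geq2-g$,
  which is~(ii).  Call a hole \emph{empty} if it contains no tail port.
  Suppose that an empty hole contains exactly two sides.  They belong
  to different strips, for otherwise the hole and the two feet would
  cover $\bd(R)$ and leave no room for the tail ports.  Filling the
  hole with a disc merges these two strips, and lowers both $s$ and $h$
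  by one.  We do this as long as possible.

  An empty hole cannot contain exactly one side.  Indeed, the outer arc
  next to this side would join two consecutive ports, and as $R$ is
  clean it would form a closed curve with a chord.  Assume $s\geq1$, as
  we may.  Then every empty hole contains at least three sides, and
  each of the at most $2k$ other holes contains at least one.  Hence
  $2s\geq3h-4k\geq3(s+1-g)-4k$, that is, $s\leq\sigma$.

  If~(iii) fails, an innermost such chord joins two consecutive ports
  of a foot.  The outer arcs leaving these ports arrive at consecutive
  ports of the other foot, which lie on the same path and so are joined
  by a chord.  Again $\cL$ would contain a closed curve.
\end{proof}

A \emph{window of order $n$} is a closed disc $R\subset\Sigma$ without
terminals, together with coordinates identifying it with $[0,n+1]^2$,
such that
\begin{enumerate}[i.]
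\item $\cL\cap R$ is the union of the \emph{columns}
  $\{x\}\times[0,n+1]$, for $x=1,\dots,n$;
\item the \emph{rows} $[1,n]\times\{y\}$, for $y=1,\dots,n$, are paths
  of $G$.
\end{enumerate}

Theorem~\ref{thm:main} follows from the next result, which is proved in
Section~\ref{sec:windows}.
\begin{theorem}\label{thm:window}
  Put $f(0,k)=2^k-1$, and $f(g,k)=k\,3^{2k+2g-1}(4/3)^{\sigma}$ for
  $g\geq1$.  If $\cL$ is the only $\Pi$-linkage of $G$, then every
  window has order at most $f(g,k)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $N=\lfloor f(g,k)\rfloor$.  We show that $t$ cycles suffice,
  where $t=1$ if $k=1$, and
  \[
    t=(\sigma+1)N+k+1\qquad\text{if }k\geq2 .
  \]
  We compare $t$ with $l(g,k)$ at the end.

  Cap the boundary components of $\Sigma$.  Attach new pendant edges at
  every $s_i$ and $t_i$ (two of them if $s_i=t_i$), drawn outside
  $\Delta_t$, and move the terminals to their free ends.  We may thus
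  assume that $\Sigma$ has no boundary and that the terminals are
  distinct and lie outside $\Delta_t$.  Among counterexamples of this
  kind, take one with $|V(G)|+|E(G)|$ minimum.  Let $\cC$ be its
  dartboard and $\cL$ a $\Pi$-linkage; necessarily $\cL$ contains the
  centre $v$.  Put $C_0=\{v\}$, and say that the vertices of $C_i$ have
  \emph{level} $i$.

  \begin{claim}\label{cl:min}
    No $\Pi$-linkage shares an edge with a $t$-dartboard that has
    centre $v$ and lies in $\Delta_t$.  Moreover $G=\cL\cup\cC$, the
    linkage $\cL$ is the only $\Pi$-linkage, and every vertex in
    $\Delta_t$ lies on both $\cL$ and $\cC$.
  \end{claim}
  \begin{proof}[Subproof]
    Contracting a shared edge preserves the linkage and the dartboard,
    and creates no linkage avoiding $v$, so it gives a smaller
    counterexample.  So does deleting anything outside $\cL\cup\cC$.
    Hence every $\Pi$-linkage is contained in $\cL$, and so equals
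    $\cL$.  A vertex in $\Delta_t$ lying on only one of $\cL$ and $\cC$
    has degree two and could be suppressed.
  \end{proof}

  \begin{claim}\label{cl:levels}
    Neighbours on a cycle $C_i$ lie on different paths of $\cL$, and
    every edge of $\cL$ in $\Delta_t$ joins two consecutive levels.
  \end{claim}
  \begin{proof}[Subproof]
    An edge of $C_i$ between two vertices of one path could replace a
    part of that path.  An edge of $\cL$ in $\Delta_t$ with both ends
    on $C_i$ could replace a part of $C_i$ in the dartboard.  Both
    contradict Claim~\ref{cl:min}.
  \end{proof}

  The path through $v$ meets $C_1$ at least twice, so
  Claim~\ref{cl:levels} already rules out $k=1$.  Assume now that
  $k\geq2$.

  \begin{claim}\label{cl:peak}
    No vertex of level $j\geq1$ has two edges of $\cL$ going down to
    level $j-1$.
  \end{claim}
  \begin{proof}[Subproof]
    Let $xy$ and $xz$ be two such edges at $x$, with $j$ minimum.
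    Since $y\neq z$, we have $j\geq2$.  Together with a path $A$ of
    $C_{j-1}$, they bound a disc in the annulus between $C_{j-1}$ and
    $C_j$, and this disc meets $C_j$ only in $x$.  By
    Claim~\ref{cl:levels}, $A$ has an inner vertex.  By the choice of
    $j$, an edge of $\cL$ goes up from this vertex.  That edge lies in
    the disc and so ends at $x$, which then has degree three in $\cL$.
  \end{proof}

  Let $R$ be a slight thickening of $\Delta_t$.  By
  Claim~\ref{cl:peak}, an edge of $\cL$ leaves $\Delta_t$ at every
  vertex of $C_t$.  So consecutive ports come from the same vertex of
  $C_t$ or from neighbours on $C_t$, and $R$ is clean by
  Claim~\ref{cl:levels}.  Also by Claim~\ref{cl:peak}, each chord
  consists of two \emph{legs}, which descend from its ports, one level
  at a time, to a common \emph{bottom} vertex.

  \begin{claim}\label{cl:bottom}
    Every level contains a bottom.
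  \end{claim}
  \begin{proof}[Subproof]
    The vertex $v$ is a bottom.  If $C_i$ contains none, where
    $i\geq1$, then the disjoint paths forming $\cL\cap\Delta_i$ match
    up all the vertices of $C_i$.  An innermost one joins two
    neighbours on $C_i$, contrary to Claim~\ref{cl:levels}.
  \end{proof}

  \begin{claim}\label{cl:window}
    There is a window of order $N+1$.
  \end{claim}
  \begin{proof}[Subproof]
    Put $a=t-N=\sigma N+k+1$, and call a leg \emph{long} if its bottom
    has level less than $a$.  The long legs cross the $N+1$ cycles
    $C_a,\dots,C_t$ disjointly.  By Claim~\ref{cl:bottom} there are at
    least $2a$ of them, and at most $2k$ start at tail ports.  Apply
    Lemma~\ref{lem:strips} to $R$.  More than $2\sigma N$ long legs
    start in the at most $2\sigma$ feet, so one foot contains the ports
    of $N+1$ successive long legs.

    Two successive ones bound a sector, together with an interval $I$
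    of this foot and a path of $C_a$.  Any other leg meeting the sector
    has its port in $I$, and so is not long.  Its chord then avoids the
    interior of $\Delta_a$ and stays in the sector.  Both its ports are
    in $I$, contrary to Lemma~\ref{lem:strips}(iii).  Hence no other
    leg meets these $N$ sectors, and a thin neighbourhood of their
    union is a window, with rows in $C_a,\dots,C_t$.
  \end{proof}

  Claims~\ref{cl:min} and~\ref{cl:window} contradict
  Theorem~\ref{thm:window}, so $t$ cycles suffice.

  It remains to check that $t\leq\lceil l(g,k)\rceil$, which is clear
  for $k=1$.  Since $3e^{10/(3e)}>10$, for $k\geq2$ it is enough to
  have $t/k\leq\frac{20}{9}10^{2k+3g-3}$.  If $g=0$, this follows from
  $t/k\leq4\cdot2^k$.  If $g\geq1$, then
  \[
    t/k\leq(\sigma+1)\,3^{2k+2g-1}(4/3)^\sigma+2 .
  \]
  For $(g,k)=(1,2)$ the right-hand side is
  $4^8/3+2<22000<\frac{20}{9}10^4$.  It grows by a factor less than
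  $42$ when $k$ increases by one, and by a factor less than $29$ when
  $g$ does.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The proof for windows}\label{sec:windows}
The plan for Theorem~\ref{thm:window} is to group the outer arcs of the
window itself into strips.  If the window is large, we keep the outer
arcs in the narrow strips and redraw the rest of the linkage so that it
uses only some of the outer arcs in each remaining strip.  What is left
to do inside the window is to route a non-crossing matching.

We begin with the topological tool.  A \emph{system} in a disc with
strips is a finite non-empty set of disjoint arcs which meet the
boundary exactly in their ends.  It \emph{crosses a strip $p$ times} if
it meets the strip in $p$ arcs, each going from one foot to the other.

\begin{lemma}\label{lem:redraw}
  Let $S$ be a strip of a disc with strips $\Omega$, and let $\Gamma$
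  be a system with no end on $S$.  Some system with the same pairs of
  ends crosses $S$ at most $2|\Gamma|$ times.  If there is a hole which
  contains exactly one side of $S$ and no end of $\Gamma$, then some
  such system avoids $S$.
\end{lemma}
\begin{proof}
  For the second assertion, fill the hole with a disc $Q$.  Then
  $S\cup Q$ is a disc, glued to the rest of $\Omega$ along a single
  interval which contains no end of $\Gamma$.  So there is a
  homeomorphism from $\Omega\cup Q$ onto the rest of $\Omega$ which
  fixes these ends, and we take the image of $\Gamma$.

  For the first assertion, let $\beta$ be an arc across $S$ from one
  side to the other, transversal to $\Gamma$.  Call a disjoint union
  $\mu$ of one arc and some circles \emph{admissible} if it is
  transversal to $\Gamma$, it coincides with $\beta$ near
  $\bd(\Omega)$, and the cycle $\mu+\beta$ is zero in
  $H_1(\Omega;\mathbb{Z}_2)$.

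  \begin{claim}
    Some admissible arc meets each arc of $\Gamma$ at most twice.
  \end{claim}
  \begin{proof}[Subproof]
    If an arc $\alpha$ meets $\mu$ exactly in its ends, \emph{surgery}
    along $\alpha$ replaces two short intervals of $\mu$ around these
    ends by two arcs parallel to $\alpha$.  This preserves the homology
    class.  Start from $\mu=\beta$.  Surgery along a piece of
    $\gamma\in\Gamma$ between two consecutive crossings removes both
    crossings, so we can make $\mu$ meet each $\gamma$ at most once.
    Adding a small circle across each $\gamma$ that is missed, we get
    an admissible $\mu$ which meets each $\gamma$ once or twice.  Take
    such a $\mu$ with as few components as possible.

    No region of $\Omega\setminus\Gamma$ meets two components of $\mu$,
    since surgery along an arc in the region would merge two
    components.  As every $\gamma$ is crossed, the regions on its two
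    sides meet the same component.  Since $\Omega$ is connected, all
    regions meet the same component, and $\mu$ is a single arc.
  \end{proof}

  \begin{claim}
    For every admissible arc $\mu$, some homeomorphism of $\Omega$
    fixes $\bd(\Omega)$ pointwise and maps $\mu$ to $\beta$.
  \end{claim}
  \begin{proof}[Subproof]
    Let $\Omega_\mu$ and $\Omega_\beta$ be obtained by cutting $\Omega$
    along $\mu$ and along $\beta$.  They have the same Euler
    characteristic.  Both are connected, because a closed curve running
    once through $S$ crosses $\beta$ once, and hence crosses $\mu$ an
    odd number of times.  The closed curve that follows $\mu$ and
    returns along $\beta$ is null-homologous modulo~$2$, so it
    preserves orientation.  Thus $\mu$ and $\beta$ pair the two sides
    at one end with the two sides at the other end in the same way.
    The identity of $\bd(\Omega)$ and a homeomorphism $\mu\to\beta$
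    fixing the ends therefore induce a homeomorphism
    $\psi\colon\bd(\Omega_\mu)\to\bd(\Omega_\beta)$.

    Suppose that $\Omega\setminus\beta$ is oriented.  If the
    orientation extends across $\beta$, it orients
    $\Omega\setminus\mu$ too.  If not, it flips across the whole of
    $\beta$.  In that case reverse it on the $2$-chain bounded by
    $\mu+\beta$, which avoids $\bd(\Omega)$; the result flips exactly
    across $\mu$.  Either way we get an orientation of $\Omega_\mu$
    which agrees with that of $\Omega_\beta$ along $\bd(\Omega)$.
    Every component of $\bd(\Omega_\mu)$ contains a piece of
    $\bd(\Omega)$, so $\psi$ preserves the boundary orientations.  By
    symmetry, the only other possibility is that both surfaces are
    non-orientable.  By the classification of surfaces, $\psi$ extends
    to a homeomorphism $\Omega_\mu\to\Omega_\beta$, and we glue the
    cuts back.
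  \end{proof}

  By the two claims, a homeomorphic image of $\Gamma$ with the same
  ends meets $\beta$ transversally in at most $2|\Gamma|$ points.
  Stretching a narrow neighbourhood of $\beta$ over $S$ gives the
  required system.
\end{proof}

Next we return from curves to the graph.  A \emph{shortcut} of a window
is a non-crossing matching on some of its ports which, together with
the tails and a proper subset of the outer arcs, forms disjoint paths
joining the same terminals as the paths of $\cL$ that meet the window.

\begin{lemma}\label{lem:grid}
  If a window has a shortcut, then $\cL$ is not the only $\Pi$-linkage.
\end{lemma}
\begin{proof}
  It suffices to join the matched ports by disjoint paths along the
  rows and columns.  There are $n$ rows and at most $n$ pairs.  We
  spend one row on each pair that does not consist of the two ends of
  a column.

  If some pair has both ends at the top, join an innermost such pair
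  along the top row.  No matched port lies between its ends, so the
  other top ends can move down their columns past this row, which we
  then discard.  Pairs with both ends at the bottom are treated in the
  same way.  The remaining pairs go from top to bottom and preserve the
  order of the columns.  Suppose that one goes from column $x$ at the
  top to column $y>x$ at the bottom, and take $x$ maximum.  The next
  pair to the right, say from $x'$ to $y'$, has $x'\geq y'>y$.  So we
  can move the end in column $x$ along the top row to column $y$, and
  discard that row.  The case $y<x$ is symmetric.  Finally all
  remaining pairs are joined by columns.
\end{proof}

The next two lemmas serve only to reach the constants in
Theorem~\ref{thm:main}; see the remark after the proof.

\begin{lemma}\label{lem:sphere}
  On the sphere, if there is a window of order $n\geq2^k$, then $\cL$
  is not the only $\Pi$-linkage.
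\end{lemma}
\begin{proof}
  For $0\leq x\leq n$, record for each path the parity of the number of
  its columns among the first $x$.  Two of these $n+1$ vectors
  coincide.  The columns between them form a window $R$ in which every
  path has an even number of columns.  Follow a path, and let it enter
  and leave $R$ at the ports $p_1,q_1,\dots,p_{2m},q_{2m}$ in this
  order.  The pairs $\{q_{2j-1},p_{2j}\}$, taken over all paths, are
  joined by disjoint outer arcs in the disc complementary to $R$.  So
  they form a non-crossing matching.  The reflection of $R$ in its
  horizontal axis exchanges each $p_j$ with $q_j$.  Hence the pairs
  $\{p_{2j-1},q_{2j}\}$ form a non-crossing matching too.  This is a
  shortcut, with new paths visiting $p_1,q_2,p_3,q_4,\dots,q_{2m}$, and
  Lemma~\ref{lem:grid} applies.
\end{proof}

\begin{lemma}\label{lem:order}
  Let $D$ be a connected edge-weighted graph with
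  $|E(D)|\leq|V(D)|-1+g$, and let $T$ be a non-empty set of at most
  $2k$ vertices.  The edges of $D$ can be listed, and each declared
  \emph{idle} or \emph{active}, so that
  \begin{enumerate}[i.]
  \item an idle edge is not a loop, and has an end outside $T$ which is
    incident with no earlier edge;
  \item an active edge is at least as heavy as every earlier edge;
  \item at most $2k+2g-1$ edges are active.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Fix a spanning tree, and obtain $M$ by adding to $T$ one end of each
  edge outside the tree.  Then $|M|\leq2k+g$ and $D-M$ is a forest.  We
  run Prim's algorithm from $M$.  A vertex is \emph{reached} if it is
  in $M$ or is an end of a listed edge.  At each step we list a
  lightest unlisted edge with a reached end, and declare it idle if its
  other end was not yet reached, and active otherwise.  Then~(i) holds.
  Exactly $|V(D)|-|M|$ edges are idle, which gives~(iii).

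  Suppose that an active edge $e$ is preceded by a heavier edge, and
  let $e'$ be the last such edge.  The edges after $e'$, up to and
  including $e$, are lighter than $e'$, so they had no reached end when
  $e'$ was chosen.  Hence they lie in $D-M$ and grow a connected graph
  from the vertex newly reached by $e'$.  Being active, $e$ closes a
  cycle in this graph, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
  Let $R$ be a window of order $n$.  By Lemma~\ref{lem:sphere} we may
  assume $g\geq1$.  Adjacent columns lie on different paths, since
  otherwise a piece of a row would give a second linkage.  So $R$ is
  clean.  Let $\Omega$ be given by Lemma~\ref{lem:strips}, and let the
  \emph{width} of a strip be the number of outer arcs in it.

  Let $D$ be the graph whose vertices are the holes of $\Omega$, in
  which each strip is an edge, weighted by its width, between the holes
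  containing its two sides.  Walking around $\bd(R)$ shows that $D$ is
  connected.  By Lemma~\ref{lem:strips}(ii) we can apply
  Lemma~\ref{lem:order}, with $T$ the set of holes containing tail
  ports.  This lists the strips as $S_1,\dots,S_s$, with widths
  $w_1,\dots,w_s$.  Let $r_j$ be the number of active strips among the
  first $j$, let $\kappa\leq k$ be the number of paths meeting $R$, and
  put
  \[
    K_j=\kappa+w_1+\dots+w_j,\qquad a_j=k\,3^{r_j}(4/3)^j
    \qquad(0\leq j\leq s).
  \]
  Counting ports gives $K_s=n$.  As $K_0\leq a_0$, there is a largest
  $i$ with $K_i\leq a_i$.  If $i=s$, then $n\leq a_s\leq f(g,k)$ and we
  are done.  We assume $i<s$ and find a shortcut.

  \begin{claim}\label{cl:wide}
    If $S_j$ is the $q$th active strip after $S_i$, then
    $w_j>2\cdot3^{q-1}K_i$.
  \end{claim}
  \begin{proof}[Subproof]
    Put $m=j-i$.  We have $3(4/3)^m\geq2m+1$: this is checked directly
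    for $m\leq3$, and from there on the right-hand side grows by
    factors at most $9/7$.  Since $S_j$ is at least as wide as all
    earlier strips, and by the choice of $i$,
    \[
      m\,w_j\geq K_j-K_i>a_j-a_i=a_i\bigl(3^q(4/3)^m-1\bigr)
      \geq2m\,3^{q-1}K_i .\qedhere
    \]
  \end{proof}

  Let $\Omega_j$ be the disc $R$ with the strips $S_{j+1},\dots,S_s$.
  Keep all the outer arcs in $S_1,\dots,S_i$.  The chords and the other
  outer arcs form a system $\Gamma_i$ of $K_i$ arcs in $\Omega_i$.  For
  $j=i+1,\dots,s$ in turn, redraw $\Gamma_{j-1}$ in $\Omega_{j-1}$ by
  applying Lemma~\ref{lem:redraw} to $S_j$, and let $\Gamma_j$ be the
  part of the new system that lies in $\Omega_j$.  The ends of
  $\Gamma_{j-1}$ are tail ports or lie in feet of earlier strips.
  There are two cases.
  \begin{itemize}
  \item If $S_j$ is idle, then exactly one of its sides lies on a hole
    of $\Omega$ that contains no tail port and no side of an earlier
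    strip.  This is still a hole of $\Omega_{j-1}$, and it contains no
    end of $\Gamma_{j-1}$.  So the new system can be chosen to avoid
    $S_j$, and $|\Gamma_j|=|\Gamma_{j-1}|$.
  \item If $S_j$ is active, the new system crosses it at most
    $2|\Gamma_{j-1}|$ times, and $|\Gamma_j|\leq3|\Gamma_{j-1}|$.  So if
    $S_j$ is the $q$th active strip after $S_i$, then
    $|\Gamma_{j-1}|\leq3^{q-1}K_i$ by induction, and by
    Claim~\ref{cl:wide} there are fewer than $w_j$ crossings.  After an
    isotopy near $S_j$, these crossings are outer arcs, and we keep
    those outer arcs.
  \end{itemize}
  Redrawing never changes the pairs of ends.  So at every stage,
  $\Gamma_j$ and the outer arcs kept so far join the tail ports as
  $\cL$ does.  The last system $\Gamma_s$ lies in the disc $R$, so its
  pairs of ends form a non-crossing matching on ports.  Some outer arc
  of $S_s$ has not been kept.  This matching is therefore a shortcut,
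  and Lemma~\ref{lem:grid} contradicts the uniqueness of $\cL$.
\end{proof}

\noindent\emph{Remark.}
If one only wants a bound of the form $2^{O(g+k)}$, then
Lemmas~\ref{lem:sphere} and~\ref{lem:order} and the second assertion of
Lemma~\ref{lem:redraw} can be omitted.  List the strips by increasing
width and declare them all active.  Then $a_j=k\,4^j$, and the proof
above gives $n\leq k\,4^\sigma$ on every surface.  The idle strips are
needed for the stated constant because our count $\sigma=4k+3g-3$ of
strips, like the count $4k+3g$ in~\cite{GHR18}, exceeds the count
$3(g-1)+2k$ used in~\cite{Ma13}, on which we do not rely.

\end{document}
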